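\documentclass[12pt,prl,nofootinbib,reprint]{revtex4-1}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\bar S}
\newcommand{\GN}{G_{\text{N}}}
\newcommand{\Area}{\text{Area}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Holographic entanglement entropy for exponentially large superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement entropy of superpositions of any number of states, with arbitrary weights and overlaps and with random phases. We prove that its mean is the expectation value of the smaller of two commuting modular Hamiltonians, up to an error of at most five bits. For entangled coherent pulses this determines the $O(N^{2})$ correction to the Ryu-Takayanagi formula, together with a further term of order $N$. We also find the entropy of a random tensor network with an arbitrary bulk state and any number of competing, possibly crossing, surfaces. It is the expectation value of $-\log\sum_{\gamma}\exp(-\Area(\gamma)/4\GN-K_{\gamma})$, where $K_{\gamma}$ is the bulk modular Hamiltonian, up to an optimal error of one bit per tensor. In this standard model of fixed-area states, the formula covers the whole regime in which the quantum extremal surface prescription and its one-shot refinement give no answer.
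\end{abstract}

\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, the entanglement entropy of a boundary region $A$ is found by choosing the extremal surface with the least area \cite{RT}, or with the least area plus bulk entropy \cite{QES}. This prescription starts from one semiclassical geometry and selects one surface in it.

A superposition of semiclassical states need not single out either. Asplund \cite{Asplund} considered entangled superpositions of coherent pulses in $M$ fields. In a toy model with $2^{M}$ orthogonal branches he found
\beq
\label{eq:old}
S = S_{0} + M\log 2,
\eeq
where $S_{0}$ is the vacuum entropy. He conjectured that for $M\sim N^{2}$ this is a leading-order correction to the Ryu-Takayanagi formula, and asked what replaces it for general superpositions.

Several parts of the answer are now known. Almheiri, Dong and Swingle \cite{ADS} (see also \cite{PR}) argued that the entropy is the average over the branches when these are far fewer than $e^{O(N^{2})}$, and showed that this fails for larger superpositions. For two surfaces with fluctuating areas and negligible bulk entropy, one averages the smaller area, up to logarithmic corrections \cite{DW,MWW,AP,PenRath}. Cheng et al.\ \cite{Cheng} proved a version of this in random tensor networks, for two non-intersecting minimal cuts and under regularity assumptions on the spectra. Free probability gives the full spectrum in certain models with independent spectra on the two cuts \cite{Cheng,WangFree}. For general bulk states, Akers and Penington \cite{AP} showed that the quantum extremal surface prescription holds when the area difference lies outside the interval between the smooth conditional min- and max-entropies. Inside this interval, whose width can be $O(N^{2})$, it can fail at leading order. They explained this heuristically by different parts of the wavefunction choosing different surfaces, and they solved examples, but they left the general entropy undetermined (see also \cite{WangAEP}).

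The purpose of this letter is to give formulas that need no assumption on the number of branches, their overlaps, the bulk state or the arrangement of the surfaces, with errors independent of $N$. The first applies to generic superpositions in any regulated quantum theory, including the CFT itself. The second applies to every state of a random tensor network.

\section{Description of states}

We regulate the theory so that $\mathcal H=\mathcal H_{A}\otimes\mathcal H_{B}$ is finite dimensional. For any vector $|\xi\ket$, normalized or not, $\xi_{A}$ denotes the partial trace of $|\xi\ket\bra\xi|$ over everything but $A$. Operators on a subsystem are extended by the identity, and powers and logarithms of a positive operator are taken on its support.

Let $|\psi_{i}\ket$ be any finite family of unit vectors, for instance coherent states dual to different geometries, and let $p_{i}$ be probabilities. Consider the superposition and the corresponding mixture,
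\beq
\label{eq:sup}
|\Psi\ket=\sum_{i}\sqrt{p_{i}}\,e^{i\theta_{i}}|\psi_{i}\ket,\qquad
\rho=\sum_{i}p_{i}|\psi_{i}\ket\bra\psi_{i}|.
\eeq
For fixed phases there are general inequalities for the entanglement of $|\Psi\ket$ \cite{LPS}, but its value can depend on the phases at leading order, as we will see in an example. We therefore take the $\theta_{i}$ to be independent and uniform, as in \cite{Nakata}.\footnote{Superpositions in which the branches themselves are random were recently studied in \cite{Quinn}.}

Let $Z=\bra\Psi|\Psi\ket$, let $\lambda_{k}$ be the nonzero eigenvalues of $\Psi_{A}/Z$, and let $S=-\sum_{k}\lambda_{k}\log\lambda_{k}$. Since $\E Z=1$, we can define the mean entropy by
\beq
\Sb=\E[ZS],
\eeq
where events with $Z=0$ contribute nothing. We will show that $Z\approx1$ and $S\approx\Sb$ for almost all phases when $\Tr\rho^{2}$ is exponentially small.

The mixture has two modular Hamiltonians, $K_{A}=-\log\rho_{A}$ and $K_{B}=-\log\rho_{B}$. They act on different factors, so they commute and their minimum is a well-defined operator. Our first result is that, for every state of the form \eqref{eq:sup},
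\beq
\label{eq:main1}
\begin{gathered}
\Sb=\Tr\big[\rho\,\min(K_{A},K_{B})\big]+\delta,\\
-5\log2\le\delta\le\log2 .
\end{gathered}
\eeq
The minimum is taken before the expectation value. The opposite order gives $\min(S(\rho_{A}),S(\rho_{B}))$, which can be larger by $O(N^{2})$.

In a holographic context we also want states with many competing surfaces. Take any unit vector
\beq
|\psi\ket\in\mathcal H_{A}\otimes\mathcal H_{B}\otimes\mathcal H_{R_{1}}\otimes\cdots\otimes\mathcal H_{R_{m}}
\eeq
and contract each $R_{x}$ with an independent random vector,
\beq
\label{eq:net}
|\Psi\ket=V|\psi\ket,\qquad V=\bra g_{1}|\otimes\cdots\otimes\bra g_{m}| .
\eeq
The entries of each $g_{x}$ are independent, and are either all uniform phases or all complex Gaussians with mean zero and unit variance. This is a random tensor network \cite{Hayden} with a general background state $|\psi\ket$, which contains both the links and the bulk matter \cite{Cheng}. A mixed bulk state is included by placing its purifier in $B$. The superposition \eqref{eq:sup} is the case $m=1$ with $|\psi\ket=\sum_{i}\sqrt{p_{i}}|\psi_{i}\ket|i\ket$. We will prove \eqref{eq:main1} for every network with $m=1$, where $\rho=\psi_{AB}$.

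A cut $\Gamma$ consists of $A$ together with any subset of the $R_{x}$. There are $n=2^{m}$ cuts, and they are the candidate entanglement wedges of $A$. Define
\beq
D=\sum_{\Gamma}\psi_{\Gamma},\qquad S_{*}=-\bra\psi|\log D|\psi\ket .
\eeq
The operators $\psi_{\Gamma}$ do not commute in general, and $-\log D$ takes the place of the minimum of their modular Hamiltonians. With $Z$, $S$ and $\Sb$ defined as before, our second result is that for every $|\psi\ket$,
\beq
\label{eq:main2}
S_{*}\le\Sb\le S_{*}+m\log2 .
\eeq

Neither end of \eqref{eq:main2} can be improved. Suppose each $R_{x}$ has dimension $d$ and is maximally entangled with its own factor of $B$. Then $D=(1+1/d)^{m}\psi_{A}$ and $\Sb=S(\psi_{A})$, so $\Sb-S_{*}=m\log(1+1/d)$. The two ends are $d\to\infty$ and $d=1$.

For comparison, concavity and operator monotonicity of the logarithm give
\beq
-\log\sum_{\Gamma}\Tr\psi_{\Gamma}^{2}\le S_{*}\le\min_{\Gamma}S(\psi_{\Gamma}).
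\eeq
The outer expressions are the usual second R\'enyi and minimal cut estimates \cite{Hayden}. They agree up to $\log n$ when the spectra are flat, but otherwise they can differ at leading order.

\section{Method for calculating entanglement entropy}

We use three properties of $V$. First, $\E V^{\dagger}V=1$. Second, $V$ takes a vector that is a product across some cut to a product across $A|B$. Third, for any fixed vectors $|\phi\ket$ and $|\xi\ket$,
\beq
\label{eq:two}
\E\Tr\big[(V\phi)_{A}(V\xi)_{A}\big]\le\sum_{\Gamma}\Tr(\phi_{\Gamma}\xi_{\Gamma}).
\eeq
The first two are immediate. For the third, the trace on the left is the expectation value of $F_{A}\otimes\bigotimes_{x}(|g_{x}\ket\bra g_{x}|)^{\otimes2}$ in $|\phi\ket|\xi\ket$, where $F$ swaps the two copies. A Gaussian vector has $\E(|g\ket\bra g|)^{\otimes2}=1+F$, and expanding the product over $x$ gives \eqref{eq:two} with equality \cite{Hayden}. For phases the average is $1+F-\sum_{i}(|i\ket\bra i|)^{\otimes2}$. Restoring the subtracted sums adds terms of the same form as the left side, with some of the $g_{x}$ replaced by basis vectors. Such terms are nonnegative, so \eqref{eq:two} holds in this case too.

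\emph{The lower bound for any network.} For $t>0$ put $|\phi\ket=(D+t)^{-1}|\psi\ket$. By \eqref{eq:two} with $\xi=\psi$, and by $\E V^{\dagger}V=1$,
\beq
\E\bra\phi|V^{\dagger}(\Psi_{A}+t)V|\phi\ket\le\bra\phi|(D+t)|\phi\ket .
\eeq
The vector $(\Psi_{A}+t)^{-1/2}|\Psi\ket-(\Psi_{A}+t)^{1/2}V|\phi\ket$ has nonnegative squared norm. Expanding this and averaging, we get
\begin{align}
\E\bra\Psi|(\Psi_{A}+t)^{-1}|\Psi\ket&\ge2\re\bra\phi|\psi\ket-\bra\phi|(D+t)|\phi\ket\nonumber\\
&=\bra\psi|(D+t)^{-1}|\psi\ket .
\label{eq:res}
\end{align}
This is an instance of the operator Jensen inequality \cite{Choi}. Now subtract $(1+t)^{-1}$ from both sides and integrate, using $\E Z=1$ and
\beq
-\log x=\int_{0}^{\infty}dt\left(\frac1{x+t}-\frac1{1+t}\right).
\eeq
The integral commutes with the average because $\E\sum_{k}Z\lambda_{k}|\log Z\lambda_{k}|$ is finite. The result is
\beq
\label{eq:low}
\Sb-\E[Z\log Z]\ge S_{*} .
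\eeq
Convexity gives $\E[Z\log Z]\ge0$, which proves the first inequality in \eqref{eq:main2}.

\emph{An analytic function.} The remaining bounds come from differentiating an interpolation inequality at its endpoint, a device that goes back to Hirschman \cite{Hirschman}. Let $X$ be a nonrandom positive operator whose support contains $|\psi\ket$, and define
\beq
f(z)=\E\,\bra\Psi|(\Psi_{A}/Z)^{z}\,V X^{-z}|\psi\ket
\eeq
on the strip $-\frac12\le\re z\le\frac14$. The vector $\bra\Psi|(\Psi_{A}/Z)^{z}$ has Schmidt coefficients $Z^{1/2}\lambda_{k}^{1/2+\re z}\le Z^{1/2}$. The quantity being averaged is therefore at most a constant times $\|V\|^{2}$ in modulus. It follows that $f$ is bounded and continuous on the strip and holomorphic inside it. Using $\E V^{\dagger}V=1$,
\beq
\label{eq:der}
f(0)=1,\qquad f'(0)=-\Sb-\bra\psi|\log X|\psi\ket .
\eeq

Let $\|\cdot\|_{p}$ be the $\ell_{p}$ norm of the Schmidt coefficients across $A|B$, i.e., the Schatten norm of a vector regarded as a matrix. On the lines $\re z=0,-\frac12,\frac14$, the vector $\bra\Psi|(\Psi_{A}/Z)^{z}$ has norm $Z^{1/2}$ for $p=2,\infty,\frac43$, respectively. H\"older's inequality for matrices, followed by the Cauchy-Schwarz inequality for the average, gives
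\begin{align}
|f(z)|&\le1, & \re z&=0,\label{eq:l0}\\
|f(z)|&\le\nu(X^{-z}\psi), & \re z&=-\tfrac12,\label{eq:l1}\\
|f(z)|&\le\big(\E\|VX^{-z}\psi\|_{4}^{4}\big)^{1/4}, & \re z&=\tfrac14,\label{eq:l4}
\end{align}
where $\nu(\xi)=(\E\|V\xi\|_{1}^{2})^{1/2}$.

\emph{The upper bounds.} Suppose the right side of \eqref{eq:l1} is at most $1$ along its line. Hadamard's three-lines theorem then gives $|f(x)|\le1$ for $-\frac12\le x\le0$, so $f'(0)\ge0$. That is,
\beq
\label{eq:up}
\Sb\le-\bra\psi|\log X|\psi\ket .
\eeq

To check the hypothesis, note that $\nu$ obeys the triangle inequality. If $|\xi\ket$ is a product across some cut then $V|\xi\ket$ is a product, so $\nu(\xi)^{2}=\E\|V\xi\|^{2}=\|\xi\|^{2}$. Hence for any vector, $\nu$ is at most the sum of the Schmidt coefficients across any cut we choose.

Take $X=\sum_{\Gamma}w_{\Gamma}\sigma_{\Gamma}$, where the $w_{\Gamma}$ are probabilities and $\sigma_{\Gamma}$ is a density matrix on either $\Gamma$ or its complement. For $z=-\frac12+it$ put $|y\ket=X^{-1/2-it}|\psi\ket$. Then $X^{-z}|\psi\ket=X|y\ket$ and $\bra y|X|y\ket=1$. Regarded as a matrix across $\Gamma$, the vector $\sigma_{\Gamma}|y\ket$ is the product of $\sigma_{\Gamma}^{1/2}$ and $\sigma_{\Gamma}^{1/2}|y\ket$. These have Hilbert-Schmidt norms $1$ and $\bra y|\sigma_{\Gamma}|y\ket^{1/2}$, whose product bounds its trace norm. Therefore
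\beq
\nu(Xy)\le\sum_{\Gamma}w_{\Gamma}\bra y|\sigma_{\Gamma}|y\ket^{1/2}\le\bra y|X|y\ket^{1/2}=1,
\eeq
and \eqref{eq:up} holds for every such $X$.

The choice $X=D/n$ completes the proof of \eqref{eq:main2}. For $m=1$ the cuts are $A$ and $AR_{1}$, and the complement of the second is $B$. We may then choose $X=(\rho_{A}+\rho_{B})/2$, for which $-\log X\le\min(K_{A},K_{B})+\log2$. This is the upper bound in \eqref{eq:main1}.

\emph{The lower bound in commuting form.} The lower bound in \eqref{eq:main1} needs a separate argument, because $D$ contains $\psi_{AR_{1}}$ in place of $\rho_{B}$. The argument is modeled on the noncommutative Khintchine and Stein inequalities \cite{LPP,PX}, but does not assume them. Let $m=1$, restrict $\mathcal H_{A}$ and $\mathcal H_{B}$ to the supports of $\rho_{A}$ and $\rho_{B}$, and take
\beq
X=\max(\rho_{A},\rho_{B})=e^{-\min(K_{A},K_{B})}.
\eeq
For $\re z=\frac14$ put $|Y\ket=X^{-z}|\psi\ket$. By \eqref{eq:two},
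\beq
\label{eq:four}
\E\|VY\|_{4}^{4}\le\Tr Y_{A}^{2}+\Tr Y_{B}^{2}.
\eeq
We will show that each term is at most $16$.

Let $|j\ket$ be an eigenbasis of $\rho_{B}$, with eigenvalues $b_{1}\le b_{2}\le\cdots$. The operators $\tau_{j}=\bra j|\rho|j\ket$ on $A$ are positive and sum to $\rho_{A}$. Let $P_{j}$ project onto the eigenvalues of $\rho_{A}$ below $b_{j}$, and let $Q_{j}=1-P_{j}$. The $P_{j}$ increase with $j$, the $Q_{j}$ decrease, and
\beq
X^{-z}=\sum_{j}\big(b_{j}^{-z}P_{j}+Q_{j}\rho_{A}^{-z}\big)\otimes|j\ket\bra j| .
\eeq
The two terms split $|Y\ket$ into $|Y'\ket+|Y''\ket$, with
\beq
Y'_{A}=\sum_{j}b_{j}^{-1/2}P_{j}\tau_{j}P_{j},\qquad
Y''_{A}=\sum_{j}Q_{j}\tilde\tau_{j}Q_{j}.
\eeq
Here $\tilde\tau_{j}=\rho_{A}^{-z}\tau_{j}\rho_{A}^{-\bar z}$ is positive and $\sum_{j}\tilde\tau_{j}=\rho_{A}^{1/2}$.

Set $r=\sum_{j}\Tr P_{j}\tau_{j}$, which lies in $[0,1]$. Every term in the following sums is nonnegative. Since $P_{j}P_{k}=P_{j}$ for $j\le k$,
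\begin{align}
\Tr(Y'_{A})^{2}&\le2\sum_{j\le k}(b_{j}b_{k})^{-1/2}\Tr(P_{j}\tau_{j}P_{j}\tau_{k})\nonumber\\
&\le2\sum_{j}b_{j}^{-1}\Tr(P_{j}\tau_{j}P_{j}\rho_{A})\le2r,
\end{align}
where the last step uses $P_{j}\rho_{A}P_{j}\le b_{j}P_{j}$. Similarly, since $Q_{j}Q_{k}=Q_{j}$ for $j\ge k$,
\begin{align}
\Tr(Y''_{A})^{2}&\le2\sum_{j\ge k}\Tr(Q_{j}\tilde\tau_{j}Q_{j}\tilde\tau_{k})\nonumber\\
&\le2\sum_{j}\Tr(Q_{j}\tilde\tau_{j}Q_{j}\rho_{A}^{1/2})=2(1-r),
\end{align}
where the last step uses $[Q_{j},\rho_{A}]=0$ and $z+\bar z=\frac12$. The triangle inequality for the Schatten $4$-norm across $A|BR_{1}$ now gives
\beq
(\Tr Y_{A}^{2})^{1/4}\le(2r)^{1/4}+(2-2r)^{1/4}\le2 .
\eeq

The same holds with $A$ and $B$ exchanged, so \eqref{eq:four} is at most $32$. By \eqref{eq:l0}, \eqref{eq:l4} and the three-lines theorem, $|f(x)|\le32^{x}$ for $0\le x\le\frac14$. Thus $f'(0)\le5\log2$, and with \eqref{eq:der} this completes the proof of \eqref{eq:main1}.

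\emph{Fluctuations.} It remains to show that $\Sb$ is the entropy of a typical individual state. Let $\ell=1+\log\dim\mathcal H_{A}$ and $\epsilon=\sum_{W}\Tr\psi_{W}^{2}$, where $W$ runs over the nonempty subsets of the $R_{x}$. For $m=1$ this is $\epsilon=\Tr\rho^{2}$. We claim that
\beq
\label{eq:conc}
\begin{gathered}
\E(Z-1)^{2}\le\epsilon,\\
\E\big[Z^{2}(S-\Sb)^{2}\big]\le8m\ell^{2}\sqrt{\epsilon(1+\epsilon)} .
\end{gathered}
\eeq
The first line is \eqref{eq:two} with $A$ absorbed into $B$.

For the second, let $J=Z(S-\Sb)$, which has mean zero. It is a continuously differentiable function of $|\Psi\ket$, with $dJ=2\re\bra\xi|d\Psi\ket$ and $|\xi\ket=(-\log(\Psi_{A}/Z)-\Sb)|\Psi\ket$. Concavity of $\log^{2}(ex)$ for $x\ge1$ gives $\sum_{k}\lambda_{k}\log^{2}\lambda_{k}\le\ell^{2}$. Since also $0\le\Sb\le\ell$, we have $\|\xi\|^{2}\le2Z\ell^{2}$.

Write $|\Psi\ket=T_{x}\bar g_{x}$, where $T_{x}$ is the network with the $x$th tensor removed. Applying \eqref{eq:two} to that network, with $R_{x}$ in the role of $A$, gives $\E\|T_{x}\|^{4}\le\E\Tr(T_{x}^{\dagger}T_{x})^{2}\le\epsilon$. For independent uniform angles and real Gaussians of variance at most one, the Poincar\'e inequality bounds the variance of a function by its mean squared gradient. Hence
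\beq
\E J^{2}\le4\sum_{x}\E\|T_{x}^{\dagger}\xi\|^{2}\le8\ell^{2}\sum_{x}\E\big[Z\|T_{x}\|^{2}\big],
\eeq
and the Cauchy-Schwarz inequality gives \eqref{eq:conc}. If $\epsilon$ is exponentially small in $N^{2}$ while $m$ and $\ell$ grow polynomially, then by Chebyshev's inequality $S-\Sb$ is exponentially small, except with exponentially small probability.

\section{Models of pulses and geometries}

We can now say when \eqref{eq:old} is correct. Let $S_{i}$ be the entanglement entropy of the $i$th branch and let $H=-\sum_{i}p_{i}\log p_{i}$. The Holevo quantity $\chi_{A}=S(\rho_{A})-\sum_{i}p_{i}S_{i}$ lies between $0$ and $H$, as does $\chi_{B}$. Writing the minimum as half the sum minus half the absolute difference, \eqref{eq:main1} becomes
\begin{align}
\label{eq:holevo}
\Sb&=\sum_{i}p_{i}S_{i}+H-\Delta+\delta,\\
2\Delta&=(H-\chi_{A})+(H-\chi_{B})+\Tr\rho|K_{A}-K_{B}| .\nonumber
\end{align}
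Coherent pulses created from the vacuum by unitaries $U_{A}\otimes U_{B}$ have $S_{i}=S_{0}$, and $2^{M}$ equal weights give $H=M\log2$. So \eqref{eq:old} gives $\Sb$ up to $o(N^{2})$ if and only if each of the three nonnegative terms in $\Delta$ is $o(N^{2})$. All three vanish when the branches have orthogonal supports on both sides, which is the case treated in \cite{Asplund}.

\emph{Pulses in $M$ fields.} Suppose the fields are decoupled and identical, and that each chooses its pulse independently, so that $\rho=\omega^{\otimes M}$. The one-field mixture $\omega$ is arbitrary. In particular it may include the true vacuum entanglement and pulses that straddle the entangling surface. Let $s_{A}$ and $s_{B}$ be the entropies of its marginals, and let $v$ be the variance of $\log\omega_{A}-\log\omega_{B}$ in $\omega$.

Then $K_{A}-K_{B}$ is distributed as a sum of $M$ independent copies of a bounded variable. If $s_{A}\ne s_{B}$, its sign differs from that of its mean with exponentially small probability, so $\Sb=M\min(s_{A},s_{B})+O(1)$. If $s_{A}=s_{B}=s$, we use the mean central limit theorem \cite{Goldstein}. It says that a $1$-Lipschitz function of such a sum has the same expectation as for the Gaussian of equal mean and variance, up to an error bounded in $M$. Thus $\Tr\rho|K_{A}-K_{B}|=\sqrt{2Mv/\pi}+O(1)$ and
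\beq
\label{eq:iid}
\Sb=Ms-\sqrt{\frac{Mv}{2\pi}}+O(1).
\eeq
For $M\sim N^{2}$ the second term is of order $N$. It is the analogue of the square-root corrections found for chaotic eigenstates \cite{MS} and at holographic phase transitions \cite{DW,MWW}.

As an example take the toy model of \cite{Asplund}, but keep the overlap of the pulses. Each field has one mode in $A$ and one in $B$, in the coherent state $|\alpha\ket|{-}\alpha\ket$ or $|{-}\alpha\ket|\alpha\ket$ with equal weight, where $\alpha>0$. The vacuum entanglement is carried by a separate pure factor. This shifts $K_{A}$ and $K_{B}$ equally, and so it adds $S_{0}$. In terms of normalized states of even and odd particle number,
\beq
|{\pm}\alpha\ket=\sqrt q\,|\text{e}\ket\pm\sqrt{1-q}\,|\text{o}\ket,\qquad q=\frac{1+e^{-2\alpha^{2}}}2 .
\eeq
Both marginals are diagonal in this basis, with eigenvalues $q$ and $1-q$, and the two parities are independent. Hence $v=2q(1-q)\log^{2}[q/(1-q)]$. With $h$ the binary entropy function, we get
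\beq
\label{eq:toy}
\Sb=S_{0}+Mh(q)-\sqrt{\frac{Mq(1-q)}{\pi}}\log\frac q{1-q}+O(1).
\eeq
Here $\Tr\rho^{2}=[(1+e^{-8\alpha^{2}})/2]^{M}$, so by \eqref{eq:conc} this is the entropy for almost all choices of the $2^{M}$ phases. The coefficient of $M$ reaches $\log 2$ only as $\alpha\to\infty$.

This example also shows why the phases must be generic. If they are all equal, each field is in a state proportional to $q|\text{ee}\ket-(1-q)|\text{oo}\ket$, and $S-S_{0}=Mh(q^{2}/[q^{2}+(1-q)^{2}])$. With a relative minus sign in each field, the state is proportional to $|\text{oe}\ket-|\text{eo}\ket$, and $S-S_{0}=M\log2$. Both differ from \eqref{eq:toy} at order $M$.

\emph{Superposed geometries.} Now take any graph on the vertices $A,B,R_{1},\dots,R_{m}$, and let $|\psi\ket$ be a product of link states $\sum_{i}\sqrt{\mu_{e,i}}|ii\ket$ with arbitrary spectra $\mu_{e,i}>0$. A configuration $\bi=(i_{e})$ has probability $p_{\bi}=\prod_{e}\mu_{e,i_{e}}$. We can think of it as a geometry in which the boundary of a cut has area
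\beq
a_{\bi}(\Gamma)=-\sum_{e\in\partial\Gamma}\log\mu_{e,i_{e}}
\eeq
in units of $4\GN$. We claim that the entropy is the mean of the minimal area,
\beq
\label{eq:links}
\Big|\Sb-\sum_{\bi}p_{\bi}\min_{\Gamma}a_{\bi}(\Gamma)\Big|\le m\log2 .
\eeq
This extends the two-cut entropy formula of \cite{MWW,Cheng} to any number of crossing cuts, with no regularity assumption and with an error independent of the spectra.

For the lower bound, replace the projectors onto interior links in each $\psi_{\Gamma}$ by the identity. This increases $D$ to a diagonal operator, whose value on the configuration $\bi$ is $\sum_{\Gamma}e^{-a_{\bi}(\Gamma)}\le n\,e^{-\min a_{\bi}}$. The bound follows from \eqref{eq:main2} and operator monotonicity of the logarithm.

For the upper bound, call $\Gamma$ selected by $\bi$ if every cut strictly inside it has larger area and no cut containing it has smaller area. A minimizing cut with the fewest vertices is selected. If $\Gamma$ is selected and $\Gamma'$ is any cut, submodularity of graph cuts gives
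\begin{align}
a(\Gamma')&\ge a(\Gamma\cap\Gamma')+a(\Gamma\cup\Gamma')-a(\Gamma)\nonumber\\
&\ge a(\Gamma\cap\Gamma')\ge a(\Gamma),
\end{align}
and the last step is strict unless $\Gamma\subseteq\Gamma'$. So exactly one cut is selected, and it is minimal. Moreover, once the labels $c$ on $\partial\Gamma$ are fixed, the first selection condition involves only links inside $\Gamma$, and the second only links outside.

Let $X$ be diagonal on the span of the configurations, with value $e^{-\min a_{\bi}}/n$. For $\re z=-\frac12$, split $X^{-z}|\psi\ket$ according to the selected cut $\Gamma$ and its labels $c$. By the last observation, each piece is a product across $\Gamma$. Its norm is $[p_{c}P(\Gamma,c)/n]^{1/2}$, where $p_{c}=e^{-a(\Gamma)}$ is the probability of the labels $c$, and $P(\Gamma,c)$ is the probability that $\Gamma$ is selected and has these labels. Since $\sum_{\Gamma,c}p_{c}=n$ and $\sum_{\Gamma,c}P(\Gamma,c)=1$, the norms sum to at most $1$ by the Cauchy-Schwarz inequality. So $\nu(X^{-z}\psi)\le1$, and \eqref{eq:up} completes the proof of \eqref{eq:links}.

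\section{Discussion}

Let us translate these results into bulk language. Fixed-area states \cite{fixed} are modeled by networks with maximally entangled links, whose dimensions along the boundary $\gamma$ of a cut multiply to $e^{\Area(\gamma)/4\GN}$. Take $|\psi\ket$ to be the product of these links with an arbitrary bulk state $|\phi\ket$. Each $\psi_{\Gamma}$ preserves the subspace in which the links are in their given state, and acts there as $e^{-\Area(\gamma)/4\GN}\phi_{\Gamma}$. Writing $\phi_{\Gamma}=e^{-K_{\gamma}}$, we find from \eqref{eq:main2} that
\beq
\label{eq:holo}
\Sb=-\Big\bra\log\sum_{\gamma}e^{-\Area(\gamma)/4\GN-K_{\gamma}}\Big\ket_{\phi}+\delta',
\eeq
with $0\le\delta'\le m\log2$. No phases in $|\phi\ket$ are averaged here, so it can be any fixed superposition of bulk coherent states.

The setting of \cite{AP} has two surfaces, with a single tensor for the region between them. Let $\gamma_{1}$ bound the bulk region $a$ adjacent to $A$, and let $\gamma_{2}$ bound the region $b$ adjacent to $B$. Then \eqref{eq:main1} reads
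\beq
\label{eq:holo2}
\Sb=\Big\bra\min\Big(\frac{\Area(\gamma_{1})}{4\GN}+K_{a},\frac{\Area(\gamma_{2})}{4\GN}+K_{b}\Big)\Big\ket_{\phi}+\delta .
\eeq
This holds throughout the interval left open in \cite{AP}. Up to a few bits, the entropy depends on the bulk state only through the joint distribution of the commuting operators $K_{a}$ and $K_{b}$.

As a check, let $a$ be empty and let $\gamma_{1}$ be the larger surface, by an amount $\kappa$ in units of $4\GN$. Let the middle region be purified by $b$. Take it to be in a pure state with probability $p$, and otherwise maximally mixed on an orthogonal subspace of dimension $2^{M}$. Then \eqref{eq:holo2} gives
\beq
\Sb=\frac{\Area(\gamma_{2})}{4\GN}+(1-p)\min(M\log2,\kappa)+O(1).
\eeq
For $M\log2>\kappa$ this is the corrected entropy of the mixture in \cite{AP}. For $p=0$ and $M\log2<\kappa$ it is the formula conjectured in \cite{Asplund}.

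The operator $-\log D$ also determines the entanglement spectrum to $O(1)$ resolution. Let $u$ be the random variable $-\log(Z\lambda_{k})$, with weight $Z\lambda_{k}$ in the ensemble, and let $u_{*}$ have the distribution of $-\log D$ in $|\psi\ket$. Let $L$ be an independent variable with $\Pr(L>y)=1/(1+e^{y})$. Multiplying \eqref{eq:res} by $t=e^{-y}$ gives $\Pr(u+L>y)\ge\Pr(u_{*}+L>y)$ for all $y$. The Wasserstein-$1$ distance between these two distributions is therefore the difference of their means, which is at most $m\log2$ by \eqref{eq:main2}. Since $\E|L|=2\log2$, the distributions of $u$ and $u_{*}$ are within $(m+4)\log2$ of each other.

We note that a natural approach to many surfaces would be to smooth the state on all cuts at once. Simultaneous smoothing of overlapping marginals was recently shown to be impossible in general \cite{Collins}. Like the decoupling theorem of \cite{CW}, our argument does not need it.

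Our upper bounds used only the first two properties of $V$, so they hold for any rank-one measurements of the $R_{x}$. The entanglement of assistance \cite{EoA}, which is the largest average entanglement of a pure-state decomposition of $\rho$, thus lies in the same windows \eqref{eq:main1} and \eqref{eq:main2}, with $m=1$. In particular, random phases attain it to within one bit. This is a single-copy counterpart of the asymptotic rate $\min(S(\rho_{A}),S(\rho_{B}))$ of \cite{SVW}.

There are limits to what we have shown. Equation \eqref{eq:main1} holds in the regulated CFT, but evaluating it from the bulk requires the relation between boundary and bulk modular Hamiltonians \cite{JLMS} for the mixture $\rho$. Equations \eqref{eq:holo} and \eqref{eq:holo2} are proved for tensor networks. They apply to gravity to the extent that the fixed-area path integral is reproduced by random tensors, as argued in \cite{PSSY,AP}, and we have not derived that correspondence. The constant $5\log2$ in \eqref{eq:main1} is probably not optimal. It would be interesting to find a covariant version of \eqref{eq:holo}, for surfaces that do not lie on a common Cauchy slice, and to use it to follow non-coherent states as they thermalize.

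\begin{thebibliography}{99}

\bibitem{Maldacena} J. Maldacena, Adv. Theor. Math. Phys. \textbf{2}, 231 (1998).

\bibitem{RT} S. Ryu and T. Takayanagi, Phys. Rev. Lett. \textbf{96}, 181602 (2006); V. E. Hubeny, M. Rangamani and T. Takayanagi, JHEP \textbf{07}, 062 (2007).

\bibitem{QES} T. Faulkner, A. Lewkowycz and J. Maldacena, JHEP \textbf{11}, 074 (2013); N. Engelhardt and A. C. Wall, JHEP \textbf{01}, 073 (2015).

\bibitem{Asplund} C. T. Asplund, ``Holographic entanglement entropy beyond coherent states,'' arXiv:1205.5036.

\bibitem{ADS} A. Almheiri, X. Dong and B. Swingle, ``Linearity of holographic entanglement entropy,'' arXiv:1606.04537.

\bibitem{PR} K. Papadodimas and S. Raju, arXiv:1503.08825.

\bibitem{DW} X. Dong and H. Wang, JHEP \textbf{11}, 007 (2020), arXiv:2006.10051.

\bibitem{MWW} D. Marolf, S. Wang and Z. Wang, JHEP \textbf{12}, 084 (2020), arXiv:2006.10089.

\bibitem{AP} C. Akers and G. Penington, ``Leading order corrections to the quantum extremal surface prescription,'' JHEP \textbf{04}, 062 (2021), arXiv:2008.03319.

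\bibitem{PenRath} G. Penington and P. Rath, Phys. Rev. Lett. \textbf{134}, 161501 (2025), arXiv:2412.03670.

\bibitem{Cheng} N. Cheng, C. Lancien, G. Penington, M. Walter and F. Witteveen, ``Random tensor networks with nontrivial links,'' Ann. Henri Poincar\'e \textbf{25}, 2107 (2024), arXiv:2206.10482.

\bibitem{WangFree} J. Wang, ``Beyond islands: a free probabilistic approach,'' arXiv:2209.10546.

\bibitem{WangAEP} J. Wang, ``The refined quantum extremal surface prescription from the asymptotic equipartition property,'' arXiv:2105.05892.

\bibitem{LPS} N. Linden, S. Popescu and J. A. Smolin, Phys. Rev. Lett. \textbf{97}, 100502 (2006); G. Gour, Phys. Rev. A \textbf{76}, 052320 (2007).

\bibitem{Nakata} Y. Nakata, P. S. Turner and M. Murao, arXiv:1111.2747.

\bibitem{Quinn} D. Quinn, J. T. Heath and G. Kells, ``Typical entanglement of superpositions,'' arXiv:2607.06474.

\bibitem{Hayden} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, JHEP \textbf{11}, 009 (2016), arXiv:1601.01694.

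\bibitem{Choi} M.-D. Choi, Illinois J. Math. \textbf{18}, 565 (1974).

\bibitem{Hirschman} I. I. Hirschman, Amer. J. Math. \textbf{79}, 152 (1957).

\bibitem{LPP} F. Lust-Piquard and G. Pisier, Ark. Mat. \textbf{29}, 241 (1991).

\bibitem{PX} G. Pisier and Q. Xu, Commun. Math. Phys. \textbf{189}, 667 (1997).

\bibitem{Goldstein} L. Goldstein, ``Bounds on the constant in the mean central limit theorem,'' Ann. Probab. \textbf{38}, 1672 (2010).

\bibitem{MS} C. Murthy and M. Srednicki, Phys. Rev. E \textbf{100}, 022131 (2019), arXiv:1906.04295.

\bibitem{fixed} C. Akers and P. Rath, JHEP \textbf{05}, 052 (2019); X. Dong, D. Harlow and D. Marolf, JHEP \textbf{10}, 240 (2019).

\bibitem{Collins} B. Collins, ``The failure of simultaneous quantum typicality,'' arXiv:2609.25726.

\bibitem{CW} P. Colomer and A. Winter, arXiv:2304.12114.

\bibitem{EoA} D. P. DiVincenzo, C. A. Fuchs, H. Mabuchi, J. A. Smolin, A. Thapliyal and A. Uhlmann, arXiv:quant-ph/9803033.

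\bibitem{SVW} J. A. Smolin, F. Verstraete and A. Winter, Phys. Rev. A \textbf{72}, 052317 (2005).

\bibitem{JLMS} D. L. Jafferis, A. Lewkowycz, J. Maldacena and S. J. Suh, JHEP \textbf{06}, 004 (2016), arXiv:1512.06431.

\bibitem{PSSY} G. Penington, S. H. Shenker, D. Stanford and Z. Yang, JHEP \textbf{03}, 205 (2022), arXiv:1911.11977.

\end{thebibliography}

\end{document}
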